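# Longest common circular factors from sorted suffixes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given strings S and T of length at most n, we seek a longest factor UV of S such that VU is a factor of T. We give a short proof that one can be found deterministically in O(n log³ n) time and O(n) space. The proof uses only suffix arrays, binary search and a planar sweep, and makes no use of periodicity. An optional refinement takes O(n log² n) time and O(n log n) space. The best previous bounds were O(n log⁴ n) time and O(n log² n) space.

## 1. Introduction

A *solution* is a tuple (U, V, p, r) such that UV occurs in S at position p and VU occurs in T at position r. The strings U and V may be empty. The *Longest Common Circular Factor* (LCCF) problem asks for a solution of maximum length |U| + |V|. We work on the word RAM with an integer alphabet and measure space in words.

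### Previous results

Alzamel, Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter, Straszyński, Waleń and Zuba introduced the problem and solved it in O(n log⁵ n) time and O(n log² n) space [1, Theorem 1]. Their conference version [2] lowers the time to O(n log⁴ n), again using internal pattern matching and intersection of hyperrectangles. I know of no later improvement and no other proof of a quasi-linear bound.

The proof in [1] places an anchor inside U and another inside V. Nonperiodic parts are anchored by a deterministic construction of synchronizing functions. Periodic parts are anchored by runs, Lyndon roots and 2-period queries. The three resulting cases are reduced to a weighted intersection problem for rectangles in four dimensions, whose solution is taken from earlier work.

### What is new

**Theorem 1.** LCCF can be solved deterministically in O(n log³ n) time and O(n) space.

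This implies the main theorems of both [1] and [2]. The new point is that anchors inside U and V are unnecessary. After sliding an optimal solution to the right, each of U and V is *exactly* the longest common prefix of two suffixes (Lemma 1). Every such prefix is among O(log n) candidates attached to one of the two suffixes (Lemma 2). It remains to pair up candidates, by enumeration if they lie in the same string and by a planar sweep otherwise.

None of the machinery listed above is used. The only imported result is the textbook Fact in Section 2, and the proof is complete at the end of Section 4. Section 5, which is not needed for Theorem 1, saves another logarithm.

**Theorem 2.** LCCF can be solved deterministically in O(n log² n) time and O(n log n) space.

### Credit for ideas

Expressing "is followed by" through suffix-array intervals and then sweeping, as in Lemma 3, is the method of [1], here needed in only two dimensions. Lemma 2 rests on the standard property of sorted strings used by Manber and Myers [3]. It plays the role that heavy paths [6] play in other common-substring algorithms, such as [7].

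## 2. Notation and tools

Positions start at 0. A *fragment* S[i..j) is a possibly empty factor together with its position, stored as its two endpoints. We write S_i for the suffix starting at i, where 0 ≤ i ≤ |S|, and likewise T_i. A suffix of S and a suffix of T are distinct objects even if they are equal as strings. We write lcp(X, Y) for the longest common prefix of X and Y, *as a string*.

Lexicographic order has the following property.

> **(I)** In a sorted list of strings, those that start with a given string form an interval.

**Fact** (suffix array [3], LCP array [4], range minima [5]). In O(n log n) time and O(n) space, one can sort all suffixes of S and T into one list and build a structure that returns |lcp(X, Y)| for any two of them in O(1) time.

To obtain this form, apply the cited constructions to the concatenation of S and T, each terminated by its own new letter smaller than all others. We also perform this preprocessing for the reversals of S and T.

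Let rank_T(i) be the rank of T_i among the suffixes of T. Let I_T(P) be the interval of ranks of those suffixes of T that start with P. Define rank_S and I_S in the same way.

Suppose P is a fragment of S or T, or a concatenation of two fragments. At most two lcp queries then compare P with any suffix. Hence binary search finds I_S(P) and I_T(P) in O(log n) time. In particular, it finds an occurrence of P in either string or reports that there is none.

## 3. The structure of an optimal solution

For a solution (U, V, p, r), put q = p + |U| and s = r + |V|:

```
S:  ... [ U ][   V   ] ...        T:  ... [   V   ][ U ] ...
        p    q                            r        s
```

**Lemma 1 (sliding).** Some optimal solution satisfies U = lcp(S_p, T_s) and V = lcp(S_q, T_r).

*Proof.* Among the optimal solutions, take one with p + r largest. The string U is a common prefix of S_p and T_s. Suppose that Uc is also a common prefix, for some letter c.

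If V is empty, then (Uc, V, p, r) is a longer solution, a contradiction.

Otherwise V = cV′ for some V′, because V follows U in S. Now S contains UV = (Uc)V′ at position p. Also, T contains VUc = cV′Uc at position r, so it contains V′(Uc) at position r + 1. Thus (Uc, V′, p, r + 1) is an optimal solution, contradicting the choice of p + r.

Hence U = lcp(S_p, T_s). Exchanging (S, U, p) with (T, V, r) gives the claim for V. ∎

Arrange the joint sorted list of suffixes as a balanced binary search tree, with one suffix in each node. Its height is h = O(log n). Every node counts as its own ancestor. For 0 ≤ d ≤ h, define the *d-head* of a suffix X by

> H_d(X) = lcp(X, Z), where Z is the ancestor of X at depth d.

If X has depth less than d, let H_d(X) be empty. We regard H_d(X) as a fragment that starts where X starts. For a fixed d, one traversal of the tree computes all d-heads in O(n) time.

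**Lemma 2 (heads).** If the lowest common ancestor of suffixes X and Y has depth d, then lcp(X, Y) equals H_d(X) or H_d(Y).

*Proof.* Let Z be that ancestor and let P = lcp(X, Y). In the sorted list, Z lies between X and Y, inclusive. By (I), Z starts with P, so both heads start with P. Both heads are prefixes of Z, so the shorter is a prefix of the longer. The shorter is therefore a common prefix of X and Y, and hence equals P. ∎

## 4. The algorithm

We need one subroutine, for pairing a fragment of S with a fragment of T.

**Lemma 3 (sweep).** Let A be a set of fragments of S and B a set of fragments of T, and let m = |A| + |B|. Consider either of the following conditions on a pair (x, y) ∈ A × B:

- **(a)** x is immediately followed in S by a copy of y, and y is immediately followed in T by a copy of x;
- **(b)** the same, with "preceded" in place of "followed".

In O(m log n) time and O(m) extra space, we can find a pair that satisfies the condition and maximizes |x| + |y|, or report that there is none.

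*Proof.* Condition (b) is condition (a) for the reversed strings, so consider (a). For x = S[i..j) and y = T[k..l), it says that

> rank_S(j) ∈ I_S(y) and rank_T(l) ∈ I_T(x).

Equivalently, the vertical segment {rank_S(j)} × I_T(x) meets the horizontal segment I_S(y) × {rank_T(l)}. The first segment depends only on x, and we give it weight |x|. The second depends only on y, and we give it weight |y|. Compute all these segments and discard the empty ones.

It suffices to find, for each vertical segment, a heaviest horizontal segment that meets it. Build a static balanced tree with one leaf per horizontal segment, ordered by second coordinate. Sweep a vertical line from left to right. A leaf holds the weight of its segment while the line meets that segment, and −∞ otherwise. Each inner node records a heaviest leaf below it.

A horizontal segment causes two leaf updates, and a vertical segment causes one range-maximum query. At equal first coordinates, process left endpoints, then queries, then right endpoints. Sorting and processing these O(m) events takes O(m log m) time. There are only O(n²) fragments, so log m = O(log n). ∎

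Every pair returned by Lemma 3 gives a solution of length |x| + |y|. Under (a), S contains xy and T contains yx. Under (b), S contains yx and T contains xy.

**Algorithm.** Let A_d be the set of d-heads of the suffixes of S, and B_d the set of d-heads of the suffixes of T. For every pair (d, e) ∈ {0, …, h}², do the following.

1. For each p, set U = H_d(S_p), q = p + |U| and V = H_e(S_q). Search for VU in T.
2. For each r, set V = H_e(T_r), s = r + |V| and U = H_d(T_s). Search for UV in S.
3. Apply Lemma 3(a) to A_d and B_e.
4. Apply Lemma 3(b) to A_e and B_d.

Return the longest solution found.

**Proof of Theorem 1.** Every successful search and every pair returned by Lemma 3 gives a valid solution. We must show that the optimal length is reached.

Take the optimal solution of Lemma 1. Let d be the depth of the lowest common ancestor of S_p and T_s, and let e be the corresponding depth for S_q and T_r. By Lemmas 1 and 2, one row and one column of the following table apply.

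| | V = H_e(S_q) | V = H_e(T_r) |
|---|---|---|
| **U = H_d(S_p)** | Step 1 searches for VU | Step 3 has the feasible pair x = U, y = V |
| **U = H_d(T_s)** | Step 4 has the feasible pair x = V, y = U | Step 2 searches for UV |

In every case, iteration (d, e) finds a solution of length at least |U| + |V|.

There are O(log² n) iterations. Each computes O(n) heads, performs O(n) binary searches and calls Lemma 3 twice with m = O(n). It therefore takes O(n log n) time and O(n) space. The space is reused between iterations, and only the best solution so far is kept. ∎

## 5. Optional: saving another logarithm

We now batch the searches. Ganardi and Gawrychowski [8] show how to batch general queries of the form "does this concatenation of two fragments occur?". Our special case has a short direct solution. It sorts strings by the point where they leave a reference string, a device familiar from [9].

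**Proof of Theorem 2.** Run Steps 3 and 4 only once each, on A = ⋃_d A_d and B = ⋃_d B_d. Every pair that was feasible before is still feasible. Since m = O(n log n), this takes O(n log² n) time and O(n log n) space.

It remains to perform Step 1 in O(n) time for fixed (d, e), as Step 2 is symmetric. In the proof of Theorem 1, S_q and T_r have the same ancestor at depth e. So we may skip a search if S_q has no ancestor at that depth. Otherwise, call the ancestor Z. It suffices to look for a *match*, meaning a suffix T_r in the subtree of Z that starts with VU.

Compute ℓ = |lcp(VU, Z)| in O(1) time. Since V = H_e(S_q) is a prefix of Z, we have ℓ ≥ |V|.

*Case ℓ = |VU|.* Here VU is a prefix of Z. A suffix T_r in the subtree of Z is a match exactly when |H_e(T_r)| ≥ ℓ. It therefore suffices to test one with the longest e-head. These can be found for all Z of depth e in O(n) total time.

*Case ℓ < |VU|.* Here VU = Z[0..ℓ) U′, where U′ = S[t..q) and t = p + ℓ − |V|. Since VU is not a prefix of Z, a suffix T_r in the subtree of Z is a match exactly when

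> |H_e(T_r)| = ℓ and T_{r+ℓ} starts with U′.

Let ρ denote rank in the joint sorted list, and assign keys as follows.

- The search gets the key (ρ(Z), ℓ, ρ(S_t)).
- Each suffix T_r that has an ancestor Z′ at depth e gets the key (ρ(Z′), k, ρ(T_{r+k})), where k = |H_e(T_r)|.

By (I), the ranks of the suffixes that start with U′ form an interval, and this interval contains ρ(S_t). The matches are exactly the suffixes whose keys begin with (ρ(Z), ℓ) and have their third component in this interval. So if a match exists, then the predecessor or the successor of the search key among the suffix keys, in lexicographic order, belongs to a match.

There are O(n) keys, each a triple of integers of size O(n). One radix sort and two scans find all predecessors and successors in O(n) time. Each is then tested against VU in O(1) time.

Steps 1 and 2 thus take O(n) time per pair (d, e), and O(n log² n) time in total. ∎

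These results do not settle the question, asked in [1], of whether LCCF can be solved in linear time.
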